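\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=25mm]{geometry}
\newcommand{\sinc}{\mathop{\rm sinc}\nolimits}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\vT}{\vec\Theta}

\begin{document}
\begin{center}
{\Large\bf Wigglers are Better ALP Factories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An electron crossing an undulator emits axion-like particles (ALPs) through the axion-photon coupling. The yield has been known only as an expansion in the deflection parameter $K$, although the most powerful devices have $K\gg1$. In this paper, we solve the problem to all orders in $K$ for ultrarelativistic electrons. For any longitudinal field profile, the spectrum of a massless ALP equals one polarization of the synchrotron spectrum times an explicit angular factor. This gives a Larmor formula for ALPs and an extra enhancement of their number, linear in $K$. It also limits the gain from a free-electron laser. For a massive ALP, we derive the resonant yield of any long periodic magnet. In a wiggler of wave number $k$, the resonance extends to masses of order $\gamma k\sqrt{3K}$, beyond the known endpoint by a factor of order $K^{3/2}$. We also correct the small-$K$ coefficients and show that elliptical undulators emit ALPs on axis. An idealized search with two wigglers reaches couplings of $(4\text{--}14)\times10^{-7}\,{\rm GeV}^{-1}$ for masses of $0.16$--$1$\,eV without scanning.
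\end{abstract}

\section{Introduction}

Light pseudoscalars with a two-photon coupling, or axion-like particles (ALPs), occur in many extensions of the standard model. The QCD axion is the best known example~\cite{PQ,Weinberg,Wilczek}, and string compactifications can contain many more~\cite{Axiverse}. Stars and helioscopes constrain them strongly~\cite{Raffelt}. Laboratory searches complement these constraints, because the source is under experimental control.

The standard laboratory method is the light-shining-through-a-wall (LSW) experiment, in which photons turn into ALPs in one magnet and back into photons in another~\cite{Sikivie,Anselm,vanBibber,RS}. A spatially alternating field supplies the momentum needed to reach larger masses~\cite{vanBibber,Arias}. Its use with a beam of undulator photons was studied in Ref.~\cite{Fukuda}.

Yin and Yoshida~\cite{YY} pointed out that the first magnet need not be built, since an undulator converts the field of its own electron beam into ALPs. They found a Coulomb contribution proportional to the length $L$ of the device, and a resonant contribution proportional to $L^2$ for masses below about $2\gamma k$. Here $\gamma$ is the Lorentz factor of the electron and $k$ is the wave number of the magnet. The idea has since been applied to dark photons~\cite{YinDP,YinSafety} and is reviewed in Ref.~\cite{White}.

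The ALP amplitude of Ref.~\cite{YY} is truncated at first order in the deflection parameter $K$. Wigglers, which have $K\gg1$, and free-electron lasers were left there as open problems. The restriction matters in practice. For instance, the benchmark of Ref.~\cite{YY} radiates 15\,kW from a 3\,GeV beam in 33 periods of 30\,cm. In a linear device with a current of 0.4\,A, this power requires $K\simeq23$.

In this paper, we remove the restriction on $K$ by working in position space along the beam, where photon emission and conversion are ordered. For light ALPs we obtain an identity with the photon spectrum, Eq.~\eqref{identity}, the total energy, Eq.~\eqref{larmor}, and the number, Eq.~\eqref{number}. For heavy ALPs we obtain the resonant yield at any $K$, Eq.~\eqref{reso}, and its wiggler limit, Eq.~\eqref{wiggler}. Three conclusions suggested by the lowest order change. The light-ALP rate at fixed field and period is not simply logarithmic, but contains a term linear in $K$. The resonance has no endpoint in mass. Emission along the axis is not always forbidden.

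The process differs from emission through an axion-electron coupling~\cite{Tsai,Vacalis}, which we do not introduce. Emission through the photon coupling in a \emph{uniform} field was considered in Refs.~\cite{Mikheev,Skobelev}. Our identity has a gravitational precedent: the graviton and photon amplitudes of an electron in a plane wave are proportional~\cite{Audagnotto}.

Section~\ref{sec:photon} collects the facts on synchrotron radiation that we need. Section~\ref{sec:alp} contains the results on ALPs, and Sec.~\ref{sec:concl} discusses their use in a search. The long-magnet limit is proved in Appendix~\ref{app:long}, and an independent check is given in Appendix~\ref{app:check}.

We use natural units with $\alpha=e^2/4\pi$. Except for the full fields $\vec E$ and $\vec B$, arrows denote vectors transverse to the beam axis $z$. We write $\vec u\wedge\vec v\equiv u^xv^y-u^yv^x$, $\sinc x\equiv\sin x/x$, and a prime on a function of $z$ for $d/dz$.

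\section{Photons from Undulators and Wigglers}\label{sec:photon}

The material of this section is standard~\cite{Schwinger,Jackson,BKS,KHL}. We put it in a form that does not require small $K$.

\subsection{Electron Motion at Arbitrary $K$}

As in Ref.~\cite{YY}, the electron is a classical current, and the magnet is a static transverse field $\vec B_{\rm ext}(z)$ of finite length. We take its profile to be smooth and otherwise arbitrary. Let $m_e\vec a(z)$ be the transverse momentum of the electron. The Lorentz force gives, without approximation,
\begin{equation}\label{eom}
\vec B_{\rm ext}=\frac{m_e}{e}\,\hat z\times\vec a\,' .
\end{equation}
The value of $\vec a$ downstream of the magnet is denoted by $\vec a_f$.

We call a device \emph{standard} if, for $0<z<L$,
\begin{equation}\label{standard}
\vec a=K(\cos kz,\ \kappa\sin kz),\qquad K=\frac{eB_0}{km_e},\qquad 0\le\kappa\le1,
\end{equation}
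and end sections of fixed length bring $\vec a$ to zero on both sides. Linear and helical devices have $\kappa=0$ and $\kappa=1$. The additional phase parameter of Ref.~\cite{YY} is removed by using the principal axes of the ellipse. With this choice the two shape factors of that paper are
\begin{equation}
f_1=\pi(1+\kappa^2),\qquad f_2=\frac\pi4(1+6\kappa^2+\kappa^4).
\end{equation}

We work at leading order in small angles, so that $(1+K)/\gamma\ll1$. For a quantum of energy $\omega$ and transverse momentum $\vec p=\omega\vec\theta$, define
\begin{equation}
\Omega\equiv\frac{\omega}{\gamma^2},\qquad \vT\equiv\gamma\vec\theta,\qquad \vec w(z)\equiv\vT-\vec a(z),\qquad q\equiv\sqrt{\omega^2-p^2}.
\end{equation}
The trajectory obeys $\vec r\,'=\vec a/\gamma$ and $t'=1+(1+a^2)/2\gamma^2$. The emission phase is therefore
\begin{equation}\label{tau}
\omega t-\vec p\cdot\vec r-qz=\Omega\tau(z),\qquad \tau'=\frac{1+w^2}{2}.
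\end{equation}
For two points separated by $s=z_1-z_2$, let $\vec a_{12}$ be the mean of $\vec a$ between them, and let $\mu-1$ be its variance on the same interval. Then
\begin{equation}\label{twopoint}
\tau(z_1)-\tau(z_2)=\frac s2\left(\mu+|\vT-\vec a_{12}|^2\right).
\end{equation}
For Eq.~\eqref{standard}, set $x=ks/2$ and $\psi=k(z_1+z_2)/2$. Direct integration gives $\vec a_{12}=K(\cos\psi,\kappa\sin\psi)\sinc x$ and
\begin{equation}\label{mu}
\mu=1+\frac{K^2}{2}\left[(1+\kappa^2)(1-\sinc^2x)+(1-\kappa^2)(\sinc2x-\sinc^2x)\cos2\psi\right].
\end{equation}
We will need two properties of $\mu$:
\begin{equation}\label{mulimit}
1\le\mu\le1+\frac{K^2x^2}{3},\qquad
\lim_{K\to\infty}\mu\big|_{x=\xi/K}=1+\frac{c^2\xi^2}{3},
\end{equation}
where $c\equiv(\sin^2\psi+\kappa^2\cos^2\psi)^{1/2}$. The first follows from $|\vec a\,'|\le Kk$, and the second from expanding Eq.~\eqref{mu} in $x$.

\subsection{The Field of the Electron and Its Radiation}

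Fourier transform the wave equation for $\vec E$ in time and in the transverse coordinates. The remaining operator $-\partial_z^2-q^2$ has the outgoing Green function $ie^{iq|z-z_1|}/2q$. The transverse field is thus
\begin{equation}
\vec E_\perp(\omega,\vec p,z)=\frac{e}{2q}\int dz_1\,e^{iq|z-z_1|}\left[(\omega\vec r\,'-\vec p\,t')\,e^{i\omega t-i\vec p\cdot\vec r}\right]_{z_1}.
\end{equation}
For $z_1>z$ the phase advances at the rate $2\omega$, compared with $\omega(1+w^2)/2\gamma^2$ for $z_1<z$. After an integration by parts, the former region is seen to be of higher order in the angles. This leaves
\begin{equation}\label{field}
\vec E_\perp=-\frac{e}{2\gamma}\,e^{iqz}\int_{-\infty}^{z}dz_1\,\vec w\,e^{i\Omega\tau},
\end{equation}
with the usual adiabatic damping at infinity. Equation~\eqref{field} contains both the Coulomb field and the radiation. The latter gives the photon spectrum
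\begin{equation}\label{photon}
dn_\gamma=\frac{\alpha}{4\pi^2}|\vec A|^2\,\Omega\,d\Omega\,d^2\Theta,\qquad
\vec A=\int_{-\infty}^{\infty}dz\,\vec w\,e^{i\Omega\tau}.
\end{equation}

We also need the energy in a given polarization. Changing the variable to $\tau$ and integrating by parts gives $\vec A=(2i/\Omega)\int d\tau\,e^{i\Omega\tau}\partial_\tau[\vec w/(1+w^2)]$. For any real vector $\vec v(\vT)$, Parseval's theorem then yields
\begin{align}
J[\vec v\,]&\equiv\frac{\alpha\gamma^2}{4\pi^2}\int\Omega^2d\Omega\,d^2\Theta\,|\vec v\cdot\vec A|^2\nonumber\\
&=\frac{2\alpha\gamma^2}{\pi}\int dz\int\frac{d^2w}{(1+w^2)^3}
\left[\vec v\cdot\vec a\,'-\frac{2(\vec v\cdot\vec w)(\vec w\cdot\vec a\,')}{1+w^2}\right]^2.\label{parseval}
\end{align}
For constant $\vec v$, we average over the direction of $\vec w$ and use $\int_0^\infty U^l(1+U)^{-l-3}dU=\frac12,\frac16,\frac1{12}$ for $l=0,1,2$. The result is
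\begin{equation}\label{seven}
J[\vec v\,]=\frac{\alpha\gamma^2}{12}\int dz\left[7(\vec v\cdot\vec a\,')^2+(\vec v\wedge\vec a\,')^2\right].
\end{equation}
This is the familiar $7:1$ division of the Larmor energy $J_\gamma=\frac23\alpha\gamma^2\int dz\,|\vec a\,'|^2$ between the two linear polarizations.

\section{ALPs from Undulators and Wigglers}\label{sec:alp}

Consider an ALP $\phi$ of mass $m_\phi\ll\omega$ with
\begin{equation}
\mathcal{L}_{\rm int}=-g\,\phi\,\vec E\cdot\vec B,\qquad g\equiv g_{\phi\gamma\gamma}.
\end{equation}
The electric and magnetic fields of a point charge are orthogonal, so only $\vec E_\perp\cdot\vec B_{\rm ext}$ contributes. At leading order in $g$,
\begin{equation}
dn_\phi=\frac{d^3k_\phi}{(2\pi)^3\,2\omega}\left|g\int d^4x\,e^{ik_\phi\cdot x}\,\vec E_\perp\cdot\vec B_{\rm ext}\right|^2 .
\end{equation}
Insert Eq.~\eqref{field}, with $d^3k_\phi=\omega^2d\omega\,d^2\Theta/\gamma^2$ and $q-k_\phi^z=\Delta\equiv m_\phi^2/2\omega$. We obtain
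\begin{equation}\label{master}
\begin{aligned}
dn_\phi&=\frac{\alpha}{4\pi^2}|\M|^2\,\Omega\,d\Omega\,d^2\Theta,\\
\M&=\frac g2\int dz_1\,e^{i\Omega\tau(z_1)}\,\vec w(z_1)\cdot\int_{z_1}^\infty dz\,\vec B_{\rm ext}(z)\,e^{i\Delta z}.
\end{aligned}
\end{equation}
A real or virtual photon is emitted at $z_1$ and converts at a later point $z$. The formula holds for every $K$ and includes the ends of the magnet. It has no propagator singularity, so the resonance needs no separate prescription.

\subsection{Light ALP Production to All Orders in $K$}

In this subsection we set $m_\phi=0$, as is appropriate for $L\Delta\ll1$.

\paragraph{Spectra of light ALPs}
The field that converts the photon is also the field that deflects the electron. By Eq.~\eqref{eom}, the inner integral in Eq.~\eqref{master} is therefore elementary:
\begin{equation}
\frac g2\int_{z_1}^\infty dz\,\vec B_{\rm ext}=\varepsilon\,\hat z\times[\vec w(z_1)-\vec w_f],
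\qquad \varepsilon\equiv\frac{gm_e}{2e},\qquad \vec w_f\equiv\vT-\vec a_f .
\end{equation}
The first term is orthogonal to $\vec w(z_1)$ and drops out. The second is independent of $z_1$. Hence $\M=-\varepsilon\,\vec w_f\wedge\vec A$, or
\begin{equation}\label{identity}
\boxed{\ dn_\phi=\left(\frac{gm_e}{2e}\right)^2|\vT-\vec a_f|^2\;dn_\gamma^\perp .\ }
\end{equation}
Here $|\vT-\vec a_f|/\gamma$ is the angle between the ALP and the outgoing electron, and $dn_\gamma^\perp$ counts photons polarized normal to the plane of these two directions. The identity holds at each energy and angle, for any profile. It covers tapered devices, field errors and downstream dipoles. A polarization-resolved photon spectrum thus determines the ALP spectrum directly.

\paragraph{A Larmor formula for ALPs}
By Eq.~\eqref{identity}, the emitted ALP energy is $J_\phi=\varepsilon^2J[\hat z\times\vec w_f]$. At fixed $z$ in Eq.~\eqref{parseval}, write $\vec w_f=\vec w+\vec b$ with $\vec b\equiv\vec a-\vec a_f$. The square bracket splits into $\vec w\wedge\vec a\,'$, which is odd in $\vec w$, and the bracket for $\vec v=\hat z\times\vec b$, which is even. The two parts do not interfere. The first gives $\int d^2w\,(\vec w\wedge\vec a\,')^2/(1+w^2)^3=\pi|\vec a\,'|^2/4$, and the second is given by the integrand of Eq.~\eqref{seven}. Therefore
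\begin{equation}\label{larmor}
\boxed{\ J_\phi=\frac{g^2m_e^2\gamma^2}{192\pi}\int dz\left[6|\vec a\,'|^2+7(\vec b\wedge\vec a\,')^2+(\vec b\cdot\vec a\,')^2\right].\ }
\end{equation}
For a long standard device this becomes
\begin{equation}\label{ratio}
\frac{J_\phi}{J_\gamma}=\varepsilon^2\left[\frac34+\frac{56\kappa^2+(1-\kappa^2)^2}{32(1+\kappa^2)}K^2\right].
\end{equation}
The expansion in $K$ terminates, even though infinitely many harmonics contribute.

\paragraph{Total number of light ALPs}
Let $\vec a$ vanish outside the magnet, so that $\M=\varepsilon\int dz\,(\vT\wedge\vec a)\,e^{i\Omega\tau}$. We count ALPs in a cone $\theta<\theta_c$ with $(1+K)/\gamma\ll\theta_c\ll1$. Following a standard method for photons~\cite{Schwinger,BKS}, we square the amplitude and integrate over the momentum first. Equation~\eqref{twopoint} and $\int_0^\infty\Omega\,e^{i\Omega u}d\Omega=-(u+i0)^{-2}$ give
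\begin{equation}
n_\phi=-\frac{\alpha\varepsilon^2}{\pi^2}\int\frac{dz_1dz_2}{(s+i0)^2}\int_{\Theta<\gamma\theta_c}d^2\Theta\,
\frac{(\vT\wedge\vec a_1)(\vT\wedge\vec a_2)}{(\mu+|\vT-\vec a_{12}|^2)^2},
\end{equation}
where $\vec a_i=\vec a(z_i)$. Shift $\vT$ by $\vec a_{12}$. Up to terms that vanish as $\gamma\theta_c\to\infty$, the inner integral is
\begin{equation}
\frac\pi2\,\vec a_1\cdot\vec a_2\,(\Lambda-\log\mu)+\frac\pi\mu(\vec a_{12}\wedge\vec a_1)(\vec a_{12}\wedge\vec a_2),
\qquad\Lambda\equiv2\log(\gamma\theta_c)-1 .
\end{equation}
Since $\int ds\,(s+i0)^{-2}=0$, we may replace $\vec a_1\cdot\vec a_2$ by $-|\vec a_1-\vec a_2|^2/2$ in the term with $\Lambda$. Every term is then $\Ord(s^2)$ at small $s$, and the $i0$ can be dropped:
\begin{equation}\label{general}
n_\phi=\frac{g^2m_e^2}{64\pi^2}\int\frac{dz_1dz_2}{s^2}\left[\Lambda|\vec a_1-\vec a_2|^2+2\vec a_1\cdot\vec a_2\log\mu-\frac4\mu(\vec a_{12}\wedge\vec a_1)(\vec a_{12}\wedge\vec a_2)\right].
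\end{equation}

The bracket is bounded, so the ends of a standard device contribute only $\Ord(\log kL)$. Inserting Eq.~\eqref{standard}, we find the number per unit length, or equivalently per unit time:
\begin{equation}\label{number}
\boxed{\ \dot n_\phi=\frac{e^2(gB_0)^2}{64\pi^2k}\,f_1\left[2\log(\gamma\theta_c)-1+F(K,\kappa)\right],\ }
\end{equation}
\begin{equation}\label{F}
F=\frac1{f_1}\int_0^\infty\frac{dx}{x^2}\left\langle\left[(1+\kappa^2)\cos2x+(1-\kappa^2)\cos2\psi\right]\log\mu+\frac{4\kappa^2K^2\sin^4x}{x^2\mu}\right\rangle_\psi .
\end{equation}
Here $\langle\cdots\rangle_\psi$ is the average over $\psi$, and $\mu$ is given by Eq.~\eqref{mu}. At $K=0$ we recover the Coulomb term of Ref.~\cite{YY}. That paper integrates up to angles of order unity, and its logarithm corresponds formally to $\theta_c=2$.

For small $K$ we expand $\log\mu$ and use
\begin{equation}
\int_0^\infty\!\frac{(1-\sinc^2x)\cos2x}{x^2}dx=0,\quad
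\int_0^\infty\!\frac{\sinc2x-\sinc^2x}{x^2}dx=-\frac\pi6,\quad
\int_0^\infty\!\sinc^4x\,dx=\frac\pi3 .
\end{equation}
This gives
\begin{equation}\label{Fsmall}
F\simeq\frac{32\kappa^2-(1-\kappa^2)^2}{24(1+\kappa^2)}K^2\qquad(K\to0).
\end{equation}
For a helical device this is $2K^2/3$, whereas the formula of Ref.~\cite{YY} gives $-K^2/3$. Appendix~\ref{app:check} confirms our value and locates the difference.

For large $K$, put $x=\xi/K$ and use Eq.~\eqref{mulimit}.\footnote{The limit may be taken under the integral. The logarithmic term is dominated by a multiple of $\xi^{-2}\log(1+\xi^2/3)$. For the other term, $\mu\ge1+\kappa^2K^2(1-\sinc^2x)$ and $\sinc^2x\le(1+x^2/3)^{-1}$ imply $\sinc^4x/\mu\le(1+\kappa^2\xi^2/3)^{-1}$.} The two resulting integrals are $\int_0^\infty\xi^{-2}\log(1+c^2\xi^2/3)\,d\xi=\pi c/\sqrt3$ and $\int_0^\infty(1+c^2\xi^2/3)^{-1}d\xi=\sqrt3\pi/2c$. Hence
\begin{equation}\label{Flarge}
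\lim_{K\to\infty}\frac FK=\frac{2}{\sqrt3(1+\kappa^2)}\left\langle(1+\kappa^2-c^2)c+\frac{3\kappa^2}{c}\right\rangle_\psi
=\begin{cases}4/\sqrt3,&\kappa=1,\\ 4/(3\sqrt3\pi),&\kappa=0.\end{cases}
\end{equation}
The non-Coulomb term of Ref.~\cite{YY} saturates when extrapolated to large $K$. The full result instead grows linearly. In a helical device at 3\,GeV, the linear term is comparable to the logarithm already for $K\sim8$.

\paragraph{Free-electron lasers}
It was suggested in Ref.~\cite{YY} that lasing should strongly enhance ALP production. For light ALPs, Eq.~\eqref{identity} quantifies this. Consider the usual cold-beam model~\cite{KHL}, in which all electrons share the same $\vec a(z)$, with $\vec a_f=0$, and the energy exchange with the light enters the current through their individual phases. We keep the source linear in $\vec B_{\rm ext}$. The relation $\M=-\varepsilon\,\vT\wedge\vec A$ was obtained at the level of the integrand, without using the phase. It therefore holds for the sum over electrons, however the microbunching develops.

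Let $\theta_{\rm rms}$ be the energy-weighted divergence of the laser light. Then $J_\phi^{\rm coh}\le\varepsilon^2\gamma^2\theta_{\rm rms}^2J_\gamma^{\rm coh}$. For the spontaneous emission, Eq.~\eqref{larmor} gives $J_\phi\ge\frac34\varepsilon^2J_\gamma$. Thus
\begin{equation}
\frac{J_\phi^{\rm coh}}{J_\phi}\le\frac43\gamma^2\theta_{\rm rms}^2\,\frac{J_\gamma^{\rm coh}}{J_\gamma}.
\end{equation}
For the illustrative hard-X-ray values $\gamma=1.6\times10^4$ and $\theta_{\rm rms}=2\,\mu$rad, the prefactor is $1.4\times10^{-3}$. The gain is concentrated in the one direction where the light-ALP amplitude vanishes.

\subsection{Resonant ALP Production to All Orders in $K$}

Now let $m_\phi>0$. Consider any magnet with $N$ periods of length $\lambda=2\pi/k$, so that $L=N\lambda$, and with end sections of fixed length. Take the mean of $\vec a$ over a period to be zero, and define
\begin{equation}
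\mu_\infty\equiv1+\langle a^2\rangle,\qquad Y\equiv\frac{m_\phi^2}{4\gamma^2k^2}.
\end{equation}
In one period, the conversion phase in Eq.~\eqref{master} advances by $\chi=\lambda\Delta$ and the emission phase by $\nu=\lambda\Omega(\mu_\infty+\Theta^2)/2$. The periods add coherently when $\chi=2\pi j$ and $\nu=2\pi n$ with positive integers $j$ and $n$, that is, on the rings
\begin{equation}\label{rings}
\omega=\frac{m_\phi^2}{2jk},\qquad\Theta^2=\frac{nj}{Y}-\mu_\infty .
\end{equation}
Appendix~\ref{app:long} proves that the term of order $L^2$ in the yield is
\begin{equation}\label{resogen}
n_\phi^{\rm reso}=\frac{e^2g^2L^2}{8}\sum_{j\ge1}\frac{Y}{j^2}\sum_{n>Y\mu_\infty/j}\left\langle|\vec B_j\cdot\vec w_n|^2\right\rangle_\varphi .
\end{equation}
The average is over the azimuth $\varphi$ of the ring, and
\begin{equation}
\vec B_j=\frac1\lambda\int_0^\lambda dz\,\vec B_{\rm ext}\,e^{ijkz},\qquad
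\vec w_n=\frac1\lambda\int_0^\lambda dz\,\vec w\,e^{i\Omega\tau}.
\end{equation}
Within any fixed smooth acceptance, and away from the thresholds where a ring shrinks to a point, the remainder is $\Ord(N\log^2N)$, compared with $N^2$.

For a standard device only $j=1$ occurs, with $\vec B_1=-\frac12B_0(\kappa,i)$. It follows that $\vec B_1\cdot\vec w=-\frac12B_0(\kappa\Theta^x+i\Theta^y-\kappa Ke^{ikz})$. Integrating Eq.~\eqref{tau}, we find
\begin{equation}\label{reso}
\boxed{\ n_\phi^{\rm reso}=\frac{e^2(gB_0L)^2}{32}\,Y\!\!\sum_{n>Y\mu_\infty}\!\left\langle\left|(\kappa\Theta^x+i\Theta^y)\,I_n-\kappa K\,I_{n+1}\right|^2\right\rangle_\varphi,\ }
\end{equation}
where $\mu_\infty=1+\frac12(1+\kappa^2)K^2$ and
\begin{equation}
I_l=\int_0^{2\pi}\frac{d\psi}{2\pi}\exp i\left[l\psi+\frac{YK^2(1-\kappa^2)}{4}\sin2\psi-2YK(\Theta^x\sin\psi-\kappa\Theta^y\cos\psi)\right].
\end{equation}
In the $n$th term, both $I_n$ and $I_{n+1}$ are evaluated at $\Theta^2=n/Y-\mu_\infty$. For a helical device $I_l=e^{il\varphi}J_l(2YK\Theta)$, and the summand is simply $(\Theta J_n-KJ_{n+1})^2$.

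The term $n=1$ closes at $m_\phi=2\gamma k/\sqrt{\mu_\infty}$, which is the endpoint found in Ref.~\cite{YY}. Higher harmonics remain open above this mass.

\paragraph{The undulator limit}
For $K\to0$ and $Y<1$, the leading term is $I_1=YK(\Theta^x+i\kappa\Theta^y)$ with $Y\Theta^2=1-Y$. The azimuthal average gives $(1+6\kappa^2+\kappa^4)/8$, so
\begin{equation}\label{resosmall}
n_\phi^{\rm reso}\simeq\frac{e^2(gB_0L)^2K^2}{256\pi}\,\frac{m_\phi^2}{\gamma^2k^2}\left(1-\frac{m_\phi^2}{4\gamma^2k^2}\right)^2f_2 .
\end{equation}
For $Y\ll1$ this has the parameter dependence found in Ref.~\cite{YY}, but is twice as large. The reason is that only the delta-function part of the photon propagator was kept there. In position space, this replaces the ordering $z_1<z$ by the constant $1/2$. By Parseval's theorem the yield is proportional to the integral of the square of this weight over $[0,L]^2$, which is $L^2/4$ for the constant and $L^2/2$ for the ordering. The principal-value part supplies the missing half.

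\paragraph{Emission along the axis}
At $Y=n/\mu_\infty$ the $n$th ring shrinks to $\vT=0$. For odd $n$, the coefficient of the $L^2$ term of the amplitude there has modulus
\begin{equation}
\frac g4|\vec B_1\cdot\vec w_n|=\frac{g\kappa KB_0}{8}\,J_{\frac{n+1}{2}}\!\left(\frac{nK^2(1-\kappa^2)}{4\mu_\infty}\right).
\end{equation}
The argument is smaller than $n/2$, and hence lies below the first positive zero of the Bessel function. The expression therefore vanishes only for linear and helical devices. Every other elliptical undulator emits resonant ALPs exactly along the photon beam at these masses. For $n=1$ the effect is of order $K^3$ at fixed $B_0$, which explains its absence in Ref.~\cite{YY}.

\paragraph{Linear devices and a sum rule}
For $\kappa=0$, write
\begin{equation}\label{Rdef}
n_\phi^{\rm reso}=\frac{e^2(gB_0L)^2}{64}R(Y),\qquad R\equiv2Y\sum_n\left\langle(\Theta^y)^2|I_n|^2\right\rangle_\varphi .
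\end{equation}
The harmonics can be summed. Since $I_n$ are the Fourier coefficients of the periodic part of $e^{i\Omega\tau}$ at $\Omega=2kY$,
\begin{equation}\label{WK}
\sum_n2\pi\,\delta\!\left(\tfrac12\Omega(\mu_\infty+\Theta^2)-nk\right)|I_n|^2=\int ds\left\langle e^{i\Omega[\tau(z_1)-\tau(z_2)]}\right\rangle_\psi .
\end{equation}
Multiply by $(\Theta^y)^2$ and integrate over $\vT$. The left side becomes $4\pi^2kR/\Omega^2$. On the right, Eq.~\eqref{twopoint} makes the integral Gaussian, with the value $-2\pi e^{i\Omega s\mu/2}/[\Omega^2(s+i0)^2]$. For $\mu=1$ this integrates to zero over $s$, as is seen by closing the contour in the upper half plane. Subtracting that zero gives an absolutely convergent formula, valid for every $K$:
\begin{equation}\label{R}
R(Y)=\frac1{2\pi}\int_0^\infty\frac{dx}{x^2}\Big\langle\cos(2Yx)-\cos(2Y\mu x)\Big\rangle_\psi .
\end{equation}

By Eqs.~\eqref{photon} and \eqref{WK}, $\alpha kR$ is also the number of $y$-polarized photons per unit length and per unit $\log\Omega$. These photons carry the power $2\alpha\gamma^2k^2\int R\,dY$, which equals $\alpha\gamma^2k^2K^2/24$ by Eq.~\eqref{seven}. We obtain the sum rule
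\begin{equation}\label{sumrule}
\int_0^\infty R\,dY=\frac{K^2}{48},\qquad\text{or}\qquad
\int_0^\infty dm_\phi^2\;n_\phi^{\rm reso}=\frac{e^2(gB_0L)^2(\gamma kK)^2}{768}.
\end{equation}
Equation~\eqref{resosmall}, for which $R=K^2Y(1-Y)^2/4$, satisfies it.

\paragraph{The wiggler limit}
Let $K\to\infty$ at fixed
\begin{equation}
\zeta\equiv\frac{4Y}{3K}=\frac{m_\phi^2}{m_c^2},\qquad m_c\equiv\gamma k\sqrt{3K}.
\end{equation}
Put $x=\xi/K$ in Eq.~\eqref{R}. By Eq.~\eqref{mulimit}, the difference of cosines is bounded by $\min(2,\zeta\xi^3/2)$, so dominated convergence applies. With $u=c\xi$, $c=|\sin\psi|$ and $\sigma=\zeta/c$,
\begin{equation}
\frac RK\to\left\langle\frac c{2\pi}\int_0^\infty\frac{du}{u^2}\left[\cos\frac{3\sigma u}{2}-\cos\Phi\right]\right\rangle_\psi,\qquad
\Phi\equiv\frac{3\sigma}{2}\left(u+\frac{u^3}{3}\right).
\end{equation}
We integrate by parts and use the standard synchrotron integrals~\cite{Schwinger,BKS}
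\begin{equation}
\int_0^\infty u\sin\Phi\,du=\frac{K_{2/3}(\sigma)}{\sqrt3},\qquad
\int_0^\infty\frac{\sin\Phi}{u}\,du=\frac\pi2-\frac1{\sqrt3}\int_\sigma^\infty K_{1/3}(u)\,du,
\end{equation}
where $K_{1/3}$ and $K_{2/3}$ are modified Bessel functions. This gives $R/K\to\sqrt3\,\zeta\langle H(\zeta/c)\rangle_\psi/4\pi$, with
\begin{equation}
H(\sigma)=K_{2/3}(\sigma)-\int_\sigma^\infty K_{1/3}(u)\,du=\frac23\int_\sigma^\infty\frac{du}{u}K_{2/3}(u).
\end{equation}
The second form follows from $dK_{2/3}/du=-K_{1/3}-2K_{2/3}/3u$. Finally, the fraction of a period with $c>\zeta/u$ is $(2/\pi)\arccos(\zeta/u)$. The resonant yield of a linear wiggler is therefore
\begin{equation}\label{wiggler}
\boxed{\ \begin{aligned}
n_\phi^{\rm reso}&\simeq\frac{\sqrt3\,\alpha K}{64}\,(gB_0L)^2\;G\!\left(\frac{m_\phi^2}{m_c^2}\right),\\
G(\zeta)&=\frac{4\zeta}{3\pi}\int_\zeta^\infty\frac{du}{u}\,K_{2/3}(u)\arccos\frac\zeta u .
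\end{aligned}\ }
\end{equation}

The Mellin transform of $G$ is a product of Gamma functions,
\begin{equation}
\int_0^\infty\zeta^{h-2}G\,d\zeta=\frac{2^{h-1}}{3h}\,\Gamma\!\left(\frac h2-\frac13\right)\Gamma\!\left(\frac h2+\frac13\right)\frac{\Gamma(\frac{h+1}{2})}{\sqrt\pi\,\Gamma(\frac h2+1)} .
\end{equation}
At $h=2$ it equals $\pi/(9\sqrt3)$, so Eq.~\eqref{wiggler} also satisfies the sum rule~\eqref{sumrule}. Its poles give the expansion
\begin{align}
G={}&0.7665\,\zeta^{1/3}-1.8138\,\zeta+2.9355\,\zeta^{5/3}-2.4\,\zeta^2+0.5749\,\zeta^{7/3}\nonumber\\
&+0.0440\,\zeta^{11/3}-0.0468\,\zeta^4+0.0123\,\zeta^{13/3}+\cdots,\label{series}
\end{align}
while $G\simeq2e^{-\zeta}/3\zeta$ at large $\zeta$. The yield has a broad maximum, $G\simeq0.22$, near $\zeta=0.1$, and is cut off only above $m_c$. This scale exceeds the first-harmonic endpoint by
\begin{equation}
\frac{m_c}{2\gamma k/\sqrt{\mu_\infty}}\simeq\sqrt{\frac38}\,K^{3/2}.
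\end{equation}
Physically, the wiggler emits a broad photon spectrum, and for each mass its periodic field converts the slice at $\omega=m_\phi^2/2k$. At $m_\phi=m_c$ this slice lies at the critical energy of the synchrotron light.

\section{Conclusions and discussion}\label{sec:concl}

We have calculated ALP production by an ultrarelativistic electron in a transverse magnet without expanding in $K$. A light ALP follows one polarization of the synchrotron light, which leads to the formulas~\eqref{larmor} and \eqref{number} for its energy and number. A heavy ALP is produced resonantly from the higher harmonics as well as from the fundamental. In a wiggler these harmonics merge into the smooth mass dependence of Eq.~\eqref{wiggler}.

The last result widens the scope of the parasitic search proposed in Ref.~\cite{YY}, where the need for a periodic detector magnet was already noted. Whatever their mass, the resonant ALPs have $\Delta=k$ up to a width of order $1/L$. A second magnet of the same period, placed behind the shield, is therefore matched to all masses at once.

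Let this magnet be a copy of the linear source magnet. Its reconversion probability is $\frac14g^2|\int dz\,\vec B_{\rm ext}e^{i\Delta z}|^2$~\cite{vanBibber,RS}, with the peak value $(gB_0L)^2/16$. Averaging over the ALP line shape halves this (Appendix~\ref{app:long}). For $N_e$ electrons, the expected number of signal photons is
\begin{equation}
N_{\rm sig}=N_e\,\eta_{\rm det}\,\frac{\sqrt3\,\alpha K}{2048}\,(gB_0L)^4\,G(m_\phi^2/m_c^2),
\end{equation}
where $\eta_{\rm det}$ is the product of the geometric acceptance and the counting efficiency.

As an example, take a 3\,GeV beam of 0.4\,A running for three years, with $B_0=1.8$\,T, $\lambda=10$\,cm and $L=7$\,m. Then $K=16.8$, $B_0L=12.5$\,GeV and $N_e=2.4\times10^{26}$, and the radiated power is 52\,kW. The first harmonic closes at $0.012$\,eV, whereas $m_c=0.52$\,eV. Following Ref.~\cite{YY}, we require four events and assume no background. The reach is
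\begin{equation}
g\simeq2.9\times10^{-7}\,{\rm GeV}^{-1}\,\left[\eta_{\rm det}\,G(m_\phi^2/m_c^2)\right]^{-1/4},
\end{equation}
as illustrated in Table~\ref{tab}. All the listed masses exceed $2\gamma k=0.15$\,eV, so the resonance of Ref.~\cite{YY} is closed for them at this period, whatever the value of $K$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$\zeta$ & 0.1 & 0.3 & 1 & 4\\ \hline
$m_\phi$ [eV] & 0.16 & 0.28 & 0.52 & 1.03\\
signal energy [keV] & 1.1 & 3.2 & 11 & 43\\
$G(\zeta)$ & 0.22 & 0.18 & 0.073 & 0.0019\\
$g$ [$10^{-7}\,{\rm GeV}^{-1}$] & 4.2 & 4.4 & 5.5 & 14
\end{tabular}
\caption{Idealized reach for $\eta_{\rm det}=1$. The first three values of $G$ follow from Eq.~\eqref{series}, and the last from a two-point Gauss--Laguerre estimate of Eq.~\eqref{wiggler}. For $\eta_{\rm det}=0.1$ the couplings are larger by a factor of 1.8.}
\label{tab}
\end{table}

For comparison, the SAPPHIRES laser experiment reports $5.45\times10^{-7}\,{\rm GeV}^{-1}$ at its most sensitive mass of $0.15$\,eV~\cite{Sapphires}. The NOMAD regeneration limit is $1.5\times10^{-4}\,{\rm GeV}^{-1}$ throughout our range~\cite{Nomad} (see also the recent crystal-based search~\cite{Heaton}). Stellar bounds are much stronger, and dedicated proposals with kilometer-long magnets~\cite{Fukuda} would reach further. The attraction of the present scheme is that the source runs anyway. A signal would be a narrow X-ray line, whose energy gives the mass through $m_\phi^2=2k\omega$.

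Table~\ref{tab} is an estimate rather than a design study. It uses the leading terms for large $N$ and $K$ at $N=70$ and $K=16.8$, and it ignores backgrounds. We have also kept the assumption of Ref.~\cite{YY} that the field is transversely uniform. In the example, the radiation spreads inside the source by about $L/\gamma\simeq1$\,mm vertically, which is small compared with $1/k=16$\,mm. Horizontally it spreads by up to $KL/\gamma\simeq2$\,cm, which the poles must cover. The fan keeps widening on its way to the detector and will limit $\eta_{\rm det}$. Including the measured field and apertures of a particular beamline is the natural next step.

\appendix

\section{The Long-Magnet Limit}\label{app:long}

Here we prove Eq.~\eqref{resogen}. Fix $m_\phi>0$, the field in one period, and the end sections. Weight the spectrum by a smooth acceptance $\mathcal A(\Omega,\vT)$ with compact support in $\Omega>0$, and assume that no ring~\eqref{rings} in this support has $\Theta=0$. We show that the weighted yield equals Eq.~\eqref{resogen}, with $\mathcal A$ inserted in the average, up to $\Ord(N\log^2N)$. The formulas of the main text are obtained by letting $\mathcal A\to1$ afterwards. Below, $C$ denotes constants independent of $N$.

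\paragraph{Decomposition into periods}
Define
\begin{equation}
S_N(u)=\sum_{l=0}^{N-1}e^{ilu},\qquad
T_N(\chi,\nu)=\sum_{0\le l_1<l<N}e^{il\chi+il_1\nu}=\frac{S_N(\chi+\nu)-S_N(\chi)}{e^{i\nu}-1}.
\end{equation}
Split both integrals in Eq.~\eqref{master} into the region $z<0$, the $N$ periods, and the region $z>L$. Emission in period $l_1$ followed by conversion in a later period $l$ gives the first term of
\begin{equation}\label{split}
\M=\frac{g\lambda^2}{2}\,Q\,T_N+\mathcal R_N,\qquad
Q=\frac1{\lambda^2}\int_0^\lambda dz\,\vec B_{\rm ext}\,e^{i\Delta z}\cdot\int_0^\lambda dz_1\,\vec w\,e^{i\Omega\tau}.
\end{equation}
The remainder $\mathcal R_N$ has four parts. Emission and conversion in the same period give a multiple of $S_N(\chi+\nu)$. Emission at $z_1<0$ with conversion in the periodic part gives a multiple of $S_N(\chi)$. Emission in the periodic part with conversion at $z>L$ gives a multiple of $S_N(\nu)$. The rest involves only the ends. All coefficients are bounded on the support of $\mathcal A$; in particular, the straight incoming trajectory contributes a vector of length $2w/[\Omega(1+w^2)]$. Hence
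\begin{equation}
|\mathcal R_N|\le C\left(1+|S_N(\chi)|+|S_N(\nu)|+|S_N(\chi+\nu)|\right).
\end{equation}

We use $(\chi,\nu,\varphi)$ as integration variables. The measure is
\begin{equation}
\Omega\,d\Omega\,d^2\Theta=\frac{\Omega}{\lambda\chi}\,d\chi\,d\nu\,d\varphi .
\end{equation}
The support of $\mathcal A$ meets finitely many squares of side $2\pi$ centered at the points $(2\pi j,2\pi n)$. It suffices to treat one square, in which $\delta\chi$ and $\delta\nu$ denote the offsets from the center.

\paragraph{The remainder}
We have $\sup|\mathcal R_N|\le CN$ and, by Parseval's theorem, $\int|\mathcal R_N|^2\le CN$. The Dirichlet kernel satisfies $\|S_N\|_1\le C\log N$, and Bernstein's inequality gives $\|dS_N/du\|_1\le N\|S_N\|_1$~\cite{Zygmund}. The closed form of $T_N$ then implies
\begin{equation}
\int d\chi\,|T_N|\le C\log N\,\min\left(N,|\delta\nu|^{-1}\right),\qquad
\int d\chi\,d\nu\,|T_N|\le C\log^2N .
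\end{equation}
The terms of $|\M|^2$ that contain $\mathcal R_N$ therefore integrate to $\Ord(N\log^2N)$.

\paragraph{The leading term}
Parseval's theorem gives $\int|T_N|^2d\chi\,d\nu=(2\pi)^2N(N-1)/2$ and
\begin{equation}\label{marginal}
\int\frac{d\nu}{2\pi}|T_N|^2=\sum_{r=0}^{N-1}|S_r(\chi)|^2\le N\min\left(N^2,\frac{\pi^2}{\delta\chi^2}\right).
\end{equation}
The same relation holds with $\chi$ and $\nu$ exchanged. Consequently $\int(|\delta\chi|+|\delta\nu|)|T_N|^2=\Ord(N\log N)$.

The coefficient of $|T_N|^2$ is proportional to $\mathcal A|Q|^2\Omega/\chi$, which we extend by zero to the unphysical region $\Theta^2<0$. It is bounded on the square and smooth near the center. It thus differs from its central value by at most $C(|\delta\chi|+|\delta\nu|)$, and may be replaced by that value at a cost $\Ord(N\log N)$. At the center, $Q=\vec B_j\cdot\vec w_n$ and $\lambda\Omega=4\pi Y/j$. The square contributes
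\begin{equation}
\frac{\alpha}{4\pi^2}\,\frac{g^2\lambda^4}{4}\,\frac{\Omega}{2\pi j\lambda}\,\frac{(2\pi)^2N^2}{2}\;2\pi\left\langle\mathcal A|Q|^2\right\rangle_\varphi
=\frac{e^2g^2L^2}{8}\,\frac{Y}{j^2}\left\langle\mathcal A\,|\vec B_j\cdot\vec w_n|^2\right\rangle_\varphi ,
\end{equation}
which proves Eq.~\eqref{resogen}.

\paragraph{Overlap with the detector}
Up to end corrections of order $1/N$, the reconversion probability of a copy of the magnet is a smooth function times $|S_N(\chi)|^2/N^2$. The latter factor is at most one, so the error estimates above survive its insertion. The ALP line shape is Eq.~\eqref{marginal}. After normalization, its Fourier coefficients are $(N-|l|)(N-|l|-1)/[N(N-1)]$ for $|l|<N$, while those of $|S_N|^2$ are $N-|l|$. The mean of $|S_N|^2/N^2$ over the line is therefore
\begin{equation}
\sum_{|l|<N}\frac{(N-|l|)^2(N-|l|-1)}{N^3(N-1)}\ \longrightarrow\ 2\int_0^1(1-u)^3du=\frac12 .
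\end{equation}

\section{Check from the Harmonic Expansion}\label{app:check}

For a helical device, the light-ALP results can be rederived harmonic by harmonic. Here $\vT\wedge\vec a=K\Theta\sin(kz-\varphi)$, and the $n$th harmonic lies at $\Omega=2nk/(1+K^2+U)$, with $U=\Theta^2$. The mean of $(\vT\wedge\vec a)e^{i\Omega\tau}$ over a period has modulus $K\Theta|dJ_n/dX|$, evaluated at $X=2nK\sqrt U/(1+K^2+U)$. Equation~\eqref{master} then gives
\begin{equation}\label{harm}
\dot n_\phi=\frac{e^2(gB_0)^2}{32\pi k}\sum_{n\ge1}\int_0^{\gamma^2\theta_c^2}\frac{U\,dU}{(1+K^2+U)^2}\;D_n,\qquad
D_n\equiv4n\left(\frac{dJ_n}{dX}\right)^2 .
\end{equation}
Through order $K^2$, only two harmonics contribute:
\begin{equation}
D_1=1-\frac{3K^2U}{(1+U)^2},\qquad D_2=\frac{8K^2U}{(1+U)^2}.
\end{equation}
Since $\int_0^\infty U^2(1+U)^{-4}dU=1/3$, we find
\begin{equation}\label{three}
F\simeq-\log(1+K^2)-K^2+\frac83K^2\simeq\frac23K^2,
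\end{equation}
in agreement with Eq.~\eqref{Fsmall}.

The first term of Eq.~\eqref{three} is present in Ref.~\cite{YY}. The second comes from the $\Ord(K^2)$ correction to the Coulomb amplitude, which lies beyond the truncation used there. The third appears there with $2/3$ in place of $8/3$. This factor of two in the amplitude is probably due to the normalization of the finite-width delta function in the electron current.

As a further test of these coefficients, we weight Eq.~\eqref{harm} by $\omega=\gamma^2\Omega$. The power is
\begin{equation}
\alpha\varepsilon^2\gamma^2k^2K^2\left[\frac{1}{2(1+K^2)}+\frac{16-3}{12}K^2\right]
\simeq\alpha\varepsilon^2\gamma^2k^2K^2\left[\frac12+\frac7{12}K^2\right].
\end{equation}
This reproduces Eq.~\eqref{larmor}, which was derived in the time domain without any expansion in harmonics.

\end{document}
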